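\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title[Bounded-Degree Graphs with Small Separators]{Bounded-Degree Graphs with Small Separators have Bounded Twin-Width but Unbounded Queue-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph, separator, polynomial expansion, twin-width, queue-number}

\begin{abstract}
We prove that every class of bounded-degree graphs with strongly sublinear separators has bounded twin-width and polylogarithmic queue-number. The queue-number need not be bounded. In fact, for every nondecreasing unbounded function $f$, there are graphs of maximum degree $3$ and arbitrarily large queue-number in which every $s$-vertex subgraph has treewidth at most $f(s)$.
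\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are binary. Given a linear ordering $\prec$ of $V(G)$, edges $vw$ and $xy$ are \emph{nested} if $v\prec x\prec y\prec w$. A \emph{$q$-queue layout} consists of an ordering and a partition of $E(G)$ into $q$ \emph{queues}, none containing two nested edges. The least possible $q$ is the \emph{queue-number} \cite{HLR,HR}. The \emph{twin-width} \cite{TW1} is the least $d$ for which the singletons of $V(G)$ can be merged into one part, two parts at a time, so that at all times each part is complete or anticomplete to all but at most $d$ other parts. Bounded queue-number implies bounded twin-width \cite{TW2}.

Say $G$ has \emph{$(c,\delta)$-separators} if every subgraph $H$ has a set of at most $c|H|^{1-\delta}$ vertices whose deletion leaves components with at most $\frac23|H|$ vertices. A class has \emph{strongly sublinear separators} if the same $c,\delta>0$ work for all its members. This is equivalent to polynomial expansion \cite{DN}.

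Wood \cite{Wood} showed by counting that bounded-degree graphs can have polynomially large queue-number. A similar count shows that their twin-width is unbounded \cite{TW2}. These arguments concern typical regular graphs, which are expanders. In contrast, the queue-number is bounded for graphs of bounded treewidth \cite{DMW}, for planar graphs of bounded degree \cite{Bekos}, and indeed for all proper minor-closed classes \cite{DJMMUW}. All these classes have strongly sublinear separators. Is that enough? Bonnet et al.\ \cite{TW2} raised this question for twin-width, and Dujmovi\'c et al.\ \cite{DEHMW} list it as open for queue-number. We answer both questions for graphs of bounded degree, and the answers differ.

\begin{theorem}\label{upper}
For all $\Delta,c,\delta>0$ there is a constant $K$ such that every $n$-vertex graph with maximum degree at most $\Delta$ and $(c,\delta)$-separators has twin-width at most $K$ and queue-number at most $(\log 2n)^K$.
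\end{theorem}

\begin{theorem}\label{lower}
Let $f$ be a nondecreasing unbounded function from the positive integers to the positive integers. For every $q$ there is a graph with maximum degree $3$ and queue-number greater than $q$, in which every subgraph $H$ has treewidth at most $f(|H|)$.
\end{theorem}

To our knowledge, the previous bounds at the generality of Theorem~\ref{upper} were polynomial in $n$. Whether the twin-width stays bounded without the degree assumption is not settled here. Theorem~\ref{lower} is false for bounded $f$ \cite{DMW}, so its hypothesis cannot be weakened. Together the theorems give subcubic graphs with bounded twin-width and unbounded queue-number, answering another question in \cite{DEHMW}. The exact growth of the queue-number in Theorem~\ref{upper} remains open.

\section{Proof of Theorem~\ref{upper}}

Let $G$ be as in Theorem~\ref{upper}. We may assume that $G$ is connected and $\Delta$ is a positive integer. In this section, constants depend only on $\Delta,c,\delta$. We first find a layering of $G$ whose slabs have polynomial growth. We then encode each vertex by boundedly many words at each of $O(\log\log n)$ scales. The starting point is standard.

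\begin{lemma}[\cite{LT}]\label{shatter}
There is a constant $a$ such that, for every subgraph $H$ of $G$ and every $x\geq2$, deleting some set of at most $|H|/x$ vertices leaves components with at most $x^a$ vertices.
\end{lemma}

\begin{proof}
While some component has $s>x^a$ vertices, delete its separator and charge $cs^{-\delta}$ to each of its vertices. The charges to a vertex grow geometrically, so they total $O(x^{-a\delta})$. This is at most $1/x$ for large $a$.
\end{proof}

A \emph{layering} is a function $h:V(G)\to\mathbb Z$ that changes by at most $1$ along each edge. We call $h(v)$ the \emph{height} of $v$. A \emph{$\tau$-slab} is the subgraph induced by $\tau$ consecutive heights. The greedy argument below is in the spirit of the closure lemma of \cite{Drange}.

\begin{lemma}\label{layering}
For some constant integer $C\geq1$, there is a layering with $0\leq h\leq\log 2n$ such that, for every integer $\tau\geq1$, every ball of radius $2^\tau$ in a $\tau$-slab has at most $2^{C\tau}$ vertices.
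\end{lemma}

\begin{proof}
Let $\lambda=2\Delta$ and $\theta=153\lambda$, and let $g$ be an integer with $(6\theta)^{a/g}\leq2$. For $i\geq0$ and $1\leq\tau\leq n$ we maintain a family $\PP_{i,\tau}$ of paths in $G$ of lengths between $1$ and $2^\tau$. All families are initially empty. Let $Z_{i,\tau}$ be the set of vertices on exactly $\theta^\tau$ paths of $\PP_{i,\tau}$. At any time, define
\[h(v)=\max\bigl(\{0\}\cup\{i+\tau-\operatorname{dist}(v,z): z\in Z_{i,\tau}\text{ for some }i,\tau\}\bigr).\]
This is a layering. Let $U_i=\{v:h(v)\geq i\}$. Add paths one at a time, for as long as possible, subject to the following conditions.
\begin{enumerate}
\item A path added to $\PP_{i,\tau}$ has both ends in $U_i$.
\item No vertex is on more than $\theta^\tau$ paths of $\PP_{i,\tau}$.
\item The multigraph $J_{i,\tau}$, with an edge joining the ends of each path of $\PP_{i,\tau}$, has no cycle of length at most $2g$.
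\end{enumerate}
Heights never decrease, so the ends remain in $U_i$.

Suppose that $|\PP_{i,\tau}|=p$ at some time. The union of these paths has at most $3^\tau p$ vertices. By Lemma~\ref{shatter}, deleting at most $p/(2\theta^\tau)$ of them leaves components with at most $\sigma=(6\theta)^{a\tau}$ vertices. At least $p/2$ paths survive. They give a subgraph of $J_{i,\tau}$ whose components have at most $\sigma$ vertices. By (3), each component has at most $\sigma^{1/g}+1\leq3^\tau$ edges per vertex. (Otherwise it has a subgraph of minimum degree greater than $\sigma^{1/g}+1$, where a ball of radius $g$ has more than $\sigma$ vertices.) Thus
\[p\leq2\cdot3^\tau|U_i|\qquad\text{and}\qquad |Z_{i,\tau}|\leq 3^\tau p/\theta^\tau\leq2(9/\theta)^\tau|U_i|.\]
Let $\Phi=\sum_v\lambda^{h(v)}$. At most $\Delta^r$ vertices are at distance $r$ from a given vertex, and $\sum_i\lambda^i|U_i|\leq2\Phi$. Hence
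\[\Phi\leq n+\sum_{i,\tau}2\lambda^{i+\tau}|Z_{i,\tau}|\leq n+8\Phi\sum_{\tau\geq1}17^{-\tau}=n+\Phi/2.\]
So $\Phi\leq2n$ and $h\leq\log2n$ at all times. In particular, the process stops.

Now consider the slab of heights $i,\dots,i+\tau-1$. We may assume that $i\geq0$ and $\tau\leq n$. The slab avoids $Z_{i,\tau}$. So only (3) can prevent a path of length at most $2^\tau$ in the slab from being added, and its ends are at distance less than $2g$ in $J_{i,\tau}$. This multigraph has maximum degree at most $\theta^\tau$. Each ball in question therefore has at most $\theta^{2g\tau}$ vertices.
\end{proof}

Fix this layering. Write $u\sim_\tau v$ if $h(u)=h(v)$ and some $uv$-path of length at most $2^\tau$ has all its heights within $\tau$ of $h(u)$. This relation grows with $\tau$, and each vertex is related to at most $2^{3C\tau}$ vertices. If $u\sim_\tau v\sim_\tau w$ then $u\sim_{\tau+1}w$. If $u\sim_\tau v$, and $u',v'$ are respective neighbours of equal height, then $u'\sim_{\tau+1}v'$. Let $G_\tau$ be obtained from $G$ by joining all distinct $u,v$ with $u\sim_\tau v$.

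A \emph{move} on a tuple of words leaves each word unchanged, appends a letter to it, or deletes its last letter. The next proof uses Papasoglu's minimal separator argument \cite{Pap}. It then spells out names gradually, as in the tree embeddings of \cite{BCLR,BDS}.

\begin{lemma}\label{code}
Let $d=4C$ and $B=2d+3$. There is an alphabet $\Sigma$ of constant size such that, for every integer $\tau\geq1$, some map $c_\tau:V(G)\to(\Sigma^*)^{2d}$ satisfies the following.
\begin{enumerate}
\item[(a)] If $uv\in E(G_\tau)$, then $c_\tau(u)$ and $c_\tau(v)$ differ by a move.
\item[(b)] If $c_\tau(u)=c_\tau(v)$ and $u\sim_{B^3\tau}v$, then $u\sim_{B\tau}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $V(G)$ into bands of $3\tau$ consecutive heights. Let $Y_0$ be a band, and let $S$ be the slab formed by $Y_0$ and the two neighbouring bands. For now, measure distances in $S$. Two vertices of $Y_0$ within distance $2\tau$ in $G_\tau$ are within distance $R=4^\tau$ in $S$. The \emph{$R$-components} of a set are the components obtained by joining its vertices at distance at most $R$. Put $r_i=2^{d-i}2^{d\tau}R$. Since $2r_0\leq2^{B\tau}$ and $B\geq9$, balls of radius $2r_0$ have at most $2^{CB\tau}$ vertices.

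For $0\leq i<d$, let $Y_{i+1}$ be a smallest subset of $Y_i$ such that every $R$-component of $Y_i\setminus Y_{i+1}$ has diameter at most $2r_0$ in $S$. We claim that every ball of radius $r_i$ has at most $2^{(CB-id)\tau}$ vertices in $Y_i$. Assume this for $i$, and fix a vertex $v$ of $S$. Between the radii $r_{i+1}$ and $r_i$ there are at least $2^{d\tau}$ disjoint annuli $\{w:r<\operatorname{dist}(v,w)\leq r+R\}$. One of them meets $Y_i$ in a set $A$ of size at most $2^{(CB-(i+1)d)\tau}$. Removing from $Y_{i+1}$ the vertices within distance $r$ of $v$, and adding $A$, gives another candidate for $Y_{i+1}$. By minimality, at most $|A|$ vertices were removed. This proves the claim. Since $d^2>CB$, we have $Y_d=\emptyset$.

Call the $R$-components of the sets $Y_i\setminus Y_{i+1}$ \emph{clusters}. Colour each cluster by $i$ and the parity of its band. The clusters partition $V(G)$ and use $2d$ colours. Distinct clusters of the same colour are at distance greater than $2\tau$ in $G_\tau$. Each cluster has at most $2^{CB\tau}$ vertices, and any two of equal height are related by $\sim_{B\tau}$.

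Each cluster is related by $\sim_{B^3\tau}$ to at most $2^{(CB+3CB^3)\tau}$ clusters. So for a large enough $\Sigma$ we can greedily give the clusters names in $\Sigma^\tau$, with distinct related clusters named differently. If $v$ is at distance $t<\tau$ in $G_\tau$ from a cluster of colour $i$, let the $i$-th word of $c_\tau(v)$ be the first $\tau-t$ letters of its name. Otherwise let this word be empty. Then (a) holds. In (b), the word for the colour of $u$ has length $\tau$. Hence $u$ and $v$ lie in related clusters with the same name, and so in the same cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\tau_m=B^m$, and let $M$ be least with $\tau_M\geq\log2n$. Any two vertices of equal height are related by $\sim_{\tau_M}$.

\emph{Queue-number.} If $h,c_{\tau_0},\dots,c_{\tau_M}$ all agree on $u$ and $v$, then $u\sim_Bv$ by repeated use of (b). So a vertex is determined by its height, its $2d(M+1)$ words, and an integer between $1$ and $F=2^{3CB}$. Order words by length and then alphabetically, and order vertices lexicographically by these data. The \emph{type} of an edge $uv$ with $u\prec v$ records the change in height, the operation on each word (including the letter involved), and the two integers. Each of these operations is strictly increasing on its domain. Thus edges of the same type are not nested. There are at most $3F^2(2|\Sigma|+1)^{2d(M+1)}$ types, which gives the stated bound.

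\emph{Twin-width.} The \emph{degree} of a partition of $V(G)$ is the largest number of other parts adjacent to one part. It suffices to find a chain of partitions of bounded degree, from the singletons to $\{V(G)\}$, in which each part is a union of boundedly many parts of the preceding partition. Indeed, every partition between two consecutive members of such a chain has bounded degree.

By (b), the relation ``$c_{\tau_m}(u)=c_{\tau_m}(v)$ and $u\sim_{\tau_{m+1}}v$'' is an equivalence relation. Let $\pi_m$ send each vertex to a fixed member of its class. Let $\rho_0$ be the identity and $\rho_{m+1}=\pi_m\circ\rho_m$. Let $\QQ_m$ be the partition into fibres of $\rho_m$. Then $\QQ_m$ refines $\QQ_{m+1}$, and the parts of $\QQ_1$ have at most $F$ vertices. By induction,
\[v\sim_{\tau_{m+1}}\rho_m(v)\sim_{\tau_{m+1}}\rho_{m+1}(v).\]
Hence $v$ and $\rho_m(v)$ are within distance $2$ in $G_{\tau_m}$. So $f_m=c_{\tau_m}\circ\rho_m$ changes by at most five moves along each edge of $G$. It is constant on each part of $\QQ_{m+1}$. Conversely, applying (b) to $\rho_m(u)$ and $\rho_m(v)$ shows that
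\begin{equation}\label{same}
\text{if $u\sim_{2\tau_{m+2}}v$ and $f_m(u)=f_m(v)$, then $u$ and $v$ share a part of $\QQ_{m+1}$.}
\end{equation}
If $u$ and $v$ share a part of $\QQ_{m+2}$, then $\rho_{m+1}(u)\sim_{\tau_{m+2}}\rho_{m+1}(v)$, and so $u\sim_{\tau_{m+2}+2}v$. With \eqref{same}, this has two consequences.

First, among the neighbours of a given part of $\QQ_{m+1}$, those with the same height and the same value of $f_m$ lie in a single part. So $\QQ_{m+1}$ has degree at most $3A$, where $A=(|\Sigma|+2)^{10d}$. Second, $\QQ_{m+1}$ is obtained by splitting the parts of $\QQ_{m+2}$ according to $f_m$.

For $t=0,\dots,\tau_m$, split the parts of $\QQ_{m+2}$ according to only the first $t$ letters of each word of $f_m$. The truncated words still change by at most five moves along each edge. So these partitions have degree at most $(3A+1)A$, and increasing $t$ by $1$ splits each part into at most $(|\Sigma|+1)^{2d}$ parts. This gives the required chain between $\QQ_{m+1}$ and $\QQ_{m+2}$. Likewise, truncating $f_M$ leads from $\QQ_{M+1}$ to the partition by height. Finally, merge the layers in order.
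\end{proof}

\section{Proof of Theorem~\ref{lower}}

Classes of bounded twin-width are small \cite{TW2}. So by Theorem~\ref{upper}, simply counting graphs cannot prove Theorem~\ref{lower}. Instead we take parallel trees whose leaves are matched in incompatible ways, and repeat this at many scales. We show that each scale forces some reordering of the layers of the trees, and that these costs add up. Wood's counting lemma is used to choose the matchings. We write $\Ent$ for entropy and $\Inf$ for mutual information, and $[N]=\{1,\dots,N\}$. In this section, constants in $O(\cdot)$ are absolute.

Let $q\geq1$, $\beta=\log4q$ and $\eps=c_0/\beta$, where $c_0>0$ is a small absolute constant. Let $P\geq1/\eps$ be a power of $2$, and let $k=3\lceil1/\eps\rceil+1$. Choose integers
\[m_1,\ \ell_1,\ r_1,\ m_2,\ \ell_2,\ r_2,\ \dots,\ m_k,\ \ell_k,\ r_k\]
in this order, each sufficiently large in terms of $q$, $f$, $P$ and its predecessors.

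An \emph{$i$-network} has a root, and $b_i$ leaves at depth $T_i$. A $0$-network is a root with two children. For $i\geq1$, an \emph{$i$-branch} is grown from one vertex in $m_i$ rounds, each attaching a new $(i-1)$-network by its root to every current leaf. It has $N_i=b_{i-1}^{m_i}$ leaves. An $i$-network is built as follows.
\begin{enumerate}
\item Take a complete binary tree with $P$ leaves, named $(p,\emptyset)$ for $p\in[P]$.
\item For each word $u$ over $[N_i]$ of length less than $r_i$, and each $p\in[P]$, attach an $i$-branch at $(p,u)$. Name its leaves $(p,uz)$, for $z\in[N_i]$, using some bijection from $[N_i]$ to these leaves. The $P$ branches for $u$ form a \emph{site}.
\item For each word $u$ of length $r_i$, attach a \emph{long path} of length $\ell_i$ at each vertex $(p,u)$. Merge the $P$ far ends into a vertex $u^*$ by an upside-down complete binary tree. Below $u^*$ attach an edge, followed by a complete binary tree of depth $\ell_i$.
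\end{enumerate}
The leaves of these last trees are the leaves of the network. Different copies of a network may use different bijections. Let $G$ be a $k$-network. It has maximum degree $3$.

\begin{lemma}\label{tw}
Every subgraph $H$ of $G$ has treewidth at most $f(|H|)$.
\end{lemma}

\begin{proof}
An $i$-network has a tree decomposition with one bag for the tree in (1), one bag for each site, and bags of size at most $P+2$ for the trees added in (3). Its width $w_i$ does not depend on $\ell_i$ or $r_i$, so we may assume that $f(\ell_i)\geq w_i$. It suffices to consider a $2$-connected $H$. Take $i$ least such that $H$ lies in an $i$-network. Without the edges of its long paths, this network consists of trees and $(i-1)$-networks glued at cutvertices. So $H$ contains an edge of a long path, and hence the whole path. Thus $f(|H|)\geq f(\ell_i)\geq w_i$.
\end{proof}

Let $D=T_k$, and let $V_0,\dots,V_D$ be the layers of $G$ by depth. Their sizes are powers of $2$. A \emph{step} is a pair of consecutive layers. An \emph{$i$-window} is the interval of layers occupied by an $i$-network. For $i\geq1$ it contains $r_i$ \emph{stages}, the intervals occupied by $i$-branches. Since the $r_i$ are large, all but an $\eps$-fraction of the steps in any window are $0$-windows. In particular,
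\begin{equation}\label{rate}
N_i^{r_i}\geq2^{T_i/2}.
\end{equation}
Since $\ell_i$ is large, an $i$-network has at most $3b_i$ vertices. Hence, if $V_t$ is the first or last layer of a window, then
\begin{equation}\label{size}
|V_0\cup\dots\cup V_t|\leq6|V_t|.
\end{equation}
Indeed, replacing each maximal network within these layers by a star gives a tree with leaf set $V_t$, in which every inner vertex has at least two children.

A \emph{segment} across an interval of layers is a path with one vertex in each of them. Entropies of functions of segments refer to the uniform distribution. All vertices in a layer have the same numbers of neighbours above and below, so a uniform segment restricts to a uniform segment on each subinterval. For $i\geq1$, a segment across an $i$-window passes through one vertex $(p,\emptyset)$ of its $i$-network. Call $p$ its \emph{index} in that window. The segment is determined by its last vertex and its indices in this window and all windows inside it. These data are uniform and independent.

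Let $1\leq j\leq k-2$. A \emph{$j$-marking} assigns one of $2^{T_j^2}$ \emph{marks} to each leaf of each $j$-network. A segment \emph{collects} the marks on its vertices at the ends of the $j$-windows that it crosses. Given an ordering of $V(G)$, split each layer into \emph{$j$-cells} of $s_j=2^{T_{j+2}^2}$ consecutive vertices. A smaller layer forms one cell.

An ordering of some leaves of an $i$-branch is \emph{compatible} with the branch if, for each of its $(i-1)$-networks, the chosen leaves below the root of that network are consecutive.

\begin{lemma}\label{choice}
The bijections can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] For any two distinct $i$-branches in a site, no set of at least $N_i^{3/4}$ letters of $[N_i]$ has an ordering compatible with both.
\item[(b)] Let $j\geq1$, and let $I$ be a $(j+2)$-window whose first layer has at least $s_j$ vertices. Fix any $q$-queue layout of $G$, any $j$-marking, and any list $\xi$ of indices for the $(j+1)$-windows in $I$. Let $x$ be a uniform vertex of the last layer of $I$. Let $Y$ be the $j$-cell of the root of its $(j+2)$-network, and let $u_a$ be the site above $x$ in stage $a$. Let $W_{a,p}$ be the list of marks collected in stage $a$ by a segment to $x$ with index $p$ in $I$ and indices $\xi$. Then
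\[\Ent\bigl((W_{a,p})_{a,p}\mid Y\bigr)\geq\sum_{a,p}\Ent(W_{a,p}\mid u_a)-T_{j+2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the stages of all windows in order of their last layers. Consider stage $a$ of an $i$-window, with $M$ sites and last layer $V_t$. Put $N=N_i$ and $b=b_{i-1}$. The graph $G'=G[V_0\cup\dots\cup V_t]$ and the sites of this stage are determined by earlier choices. By \eqref{size}, $|G'|\leq6PMN$.

Let $y=\lceil N^{3/4}\rceil$. View a branch as a $b$-ary tree whose stars are its $(i-1)$-networks. In the subtree spanned by $y$ leaves, the branching vertices have fewer than $2y$ children in total. So these leaves have at most $b^{2y}$ compatible orderings. Thus uniformly random bijections violate (a) at a given site with probability at most
\[P^2\binom Ny\frac{b^{4y}}{y!}\leq P^2\Bigl(\frac{e^2Nb^4}{y^2}\Bigr)^y\leq\frac12.\]
For every branch of the stage, independently choose a uniformly random \emph{function} from $[N]$ to its leaves. With probability at least $(e^{-PN}/2)^M\geq2^{-2PMN}$, all of these are bijections and satisfy (a). If (b) does not concern this window, take any such outcome.

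Otherwise $i=j+2$. A \emph{datum} consists of the ordering in a $q$-queue layout of $G'$, a $j$-marking of $G'$, and the part of $\xi$ before $V_t$. There are $2^{O(qn)}$ graphs on the ordered set $[n]$ whose edges split into $q$ queues \cite[Corollary~1]{Wood}. A connected subcubic $n$-vertex graph has at most $n3^n$ automorphisms. So there are at most $2^{\alpha MN}$ data, where $\alpha=O(P(q+T_j^2))$.

Fix a datum. It determines $\Gamma=(Y,(W_{a',p})_{a'<a,\,p})$ as a function $\Gamma(u)$ of the site $u$. It also assigns to each leaf of each branch the list of marks collected on the way through that branch. Let $\nu_{u,p}$ be the distribution of this list for a uniform leaf of branch $p$ at $u$. Let $w_p(u,z)$ be the list at the image of $z\in[N]$ in that branch. The tuples $(\Gamma,w_1,\dots,w_P)$ lie in a fixed set of size at most $(M/s_j)2^{PT_jT_i}\leq M$. There are at most $4^{MN}$ distributions $\mu$ on this set whose values are multiples of $1/(MN)$. For each of them, let
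\[Q=\prod_{u,z}\frac{\mu\bigl(w_1(u,z),\dots,w_P(u,z)\mid\Gamma(u)\bigr)}{\prod_p\nu_{u,p}(w_p(u,z))},\]
where undefined conditional probabilities count as $0$. The factors are independent, and each has mean at most $1$. By Markov's inequality, the probability that $Q>2^{(\alpha+2P+3)MN}$ for some datum and some $\mu$ is less than $2^{-2PMN}$. So we can choose bijections that satisfy (a) and avoid this event.

Now take $\mu$ to be the actual distribution of the tuple for uniform $(u,z)$. Then
\[\sum_p\Ent(W_{a,p}\mid u_a)-\Ent\bigl((W_{a,p})_p\mid\Gamma\bigr)=\frac{\log Q}{MN}\leq\alpha+2P+3\leq m_i.\]
Sum over $a$ using the chain rule. Since $r_im_i\leq T_i$, this gives (b).
\end{proof}

The next lemma is a simple form of rejection sampling; compare \cite{HJMR}.

\begin{lemma}\label{sample}
For finitely supported random variables $L$ and $Z$, there is a function $\phi$ such that $\Pr(L=\phi(z),Z=z)>0$ for every value $z$ of $Z$, and
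\[\Ent(\phi(Z))\leq(1+\eps)\Inf(L;Z)+\log(1+1/\eps).\]
\end{lemma}

\begin{proof}
Let $S_z$ be the set of values of $L$ that occur with $z$, and let $p_z=\Pr(L\in S_z)$. Jensen's inequality gives $\E\log(1/p_Z)\leq\Inf(L;Z)$. Take an infinite sequence of independent copies of $L$. Let $\phi(z)$ be its first term in $S_z$, and let $n(z)$ be the position of that term. Since $\E\, n(z)=1/p_z$, we can fix the sequence so that $\E\log n(Z)\leq\Inf(L;Z)$. Now bound $\Ent(n(Z))$ by Gibbs' inequality, using the distribution proportional to $n^{-1-\eps}$ on the positive integers.
\end{proof}

Fix the bijections from Lemma~\ref{choice}, and suppose that $G$ has a $q$-queue layout. A labelling of the segments across an interval is \emph{monotone} if any two segments with the same label and distinct first vertices have distinct last vertices, in the same order as their first vertices. Concatenating monotone labellings of consecutive intervals gives a monotone labelling. Give each edge a \emph{step label} recording its queue, which of its ends comes first in the ordering, and which of the at most two upward edges at its lower end it is. This is a monotone labelling of each step, with at most $2^\beta$ values.

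For an $i$-window with $i\geq1$, define its \emph{cost} to be the least entropy of a monotone labelling with at most $2^{T_i^2}$ values. Step labels show that the cost is at most $\beta T_i$. The minimum is attained by a function of the last vertex. Indeed, the last vertex determines the first, and some way of fixing all the indices does not increase the entropy.

Let $E_i\in[0,\beta D]$ be the total cost of the $i$-windows. As in coarse differentiation \cite{EFW}, we pass to a scale at which little is lost. By the choice of $k$, some $j\in\{1,4,\dots,k-3\}$ satisfies
\begin{equation}\label{flat}
E_j-E_{j+3}\leq\eps\beta D.
\end{equation}
Optimal labellings of the $j$-windows form a $j$-marking. Fix this marking, and put $T=T_{j+2}$. For a segment across a $(j+2)$-window $I$, let $L_I$ list the marks it collects and its step labels outside the $j$-windows. This labelling is monotone. Let $Z_I$ be the pair of $j$-cells containing the ends of the segment.

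\begin{lemma}\label{window}
Some $(j+2)$-window $I$ has at least $s_j$ vertices in its first layer and satisfies $\Ent(L_I\mid Z_I)=O(\eps\beta T)$.
\end{lemma}

\begin{proof}
Summing over all $(j+2)$-windows,
\begin{equation}\label{sum}
\sum_I\Ent(L_I)\leq E_j+\eps\beta D.
\end{equation}
Let $L'_I=\phi(Z_I)$ be given by Lemma~\ref{sample} for $L_I$ and $Z_I$. Suppose that two segments across $I$ have the same value of $L'_I$, and lie in different cells at both ends. There are two segments with the same respective pairs of cells and a common value of $L_I$. So the original segments end in the order in which they began.

Consider a $(j+3)$-window, and put $T'=T_{j+3}$. Colour its $(j+3)$-networks independently with $\lfloor2^{\eps T'}\rfloor$ colours. A segment across it is \emph{crowded} if one of its vertices shares a cell with a vertex of another network of the same colour. This has probability at most $(T'+1)s_j/\lfloor2^{\eps T'}\rfloor\leq\eps$. Fix a colouring in which at most an $\eps$-fraction of the segments are crowded.

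Label each segment as follows. First record whether it is crowded. If so, record all its step labels. If not, record its colour, the values $L'_I$ for the $(j+2)$-windows that it crosses, and its step labels outside these windows. Uncrowded segments with the same colour and different roots never share a cell, so this labelling is monotone. It has at most $2^{1+(\eps+T_j+\beta)T'}\leq2^{T'^2}$ values. Its entropy is at most $\sum\Ent(L'_I)+O(\eps\beta T')$. Summing over the $(j+3)$-windows, Lemma~\ref{sample} and \eqref{sum} give
\[E_{j+3}\leq\sum_I\Inf(L_I;Z_I)+O(\eps\beta D).\]
With \eqref{flat} and \eqref{sum}, this yields $\sum_I\Ent(L_I\mid Z_I)=O(\eps\beta D)$. By \eqref{size}, a window starting at depth at least $6s_j$ has at least $s_j$ vertices in its first layer. Since $m_{j+3}$ is large, at least $D/(2T)$ of the windows $I$ start that deep. One of them is as required.
\end{proof}

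\begin{proof}[Proof of Theorem~\ref{lower}]
By Lemma~\ref{tw}, it remains to derive a contradiction from the layout. Take $I$ from Lemma~\ref{window}, and use the notation of Lemma~\ref{choice}(b). If the first layer of $I$ has $y$ cells, then $Y$ is uniform on them, and the last layer has at most $2^Ty$ cells. For each sequence of step labels, the possible values of $Z_I$ form a chain in the product order, so there are at most $y+2^Ty$ of them. Hence $\Ent(Z_I\mid Y)\leq2\beta T$. For every $\xi$, Lemma~\ref{choice}(b) now gives
\[\sum_{a,p}\Ent(W_{a,p}\mid u_a)\leq T+2\beta T+\sum_p\Ent\bigl((W_{a,p})_a\mid Z_I\bigr).\]
Divide by $P$ and average over $\xi$. The last sum then contributes at most $\Ent(L_I\mid Z_I)$, because the marks are part of $L_I$ and conditioning does not increase entropy. Since $P\geq1/\eps$, the right side becomes $O(\eps\beta T)$.

For a uniform segment across $I$ and a $(j+1)$-window $J$ in $I$, let $X_J$ be its first vertex in $J$, and let $W_J$ list the marks it collects in $J$. Together, $X_J$ and $\xi$ determine $p$, the current site, and all marks collected earlier. So the chain rule, applied to the left side, gives
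\[\sum_J\Ent(W_J\mid X_J,\xi)=O(\eps\beta T).\]
There are at least $T/(2T_{j+1})$ windows $J$. Hence some $(j+1)$-network has two indices $p\neq p'$ for which the list of marks collected on the way to a uniform leaf has entropy $O(\eps\beta T_{j+1})$.

Put $N=N_{j+1}$ and $r=r_{j+1}$. For each $u\in[N]^r$, fix a segment from the root of this network to $u^*$ with index $p$, and another with index $p'$. Record the marks they collect and their step labels outside the $j$-windows. For uniform $u$, this record has entropy $O(\eps\beta T_{j+1})$, which is at most $T_{j+1}/8$ if $c_0$ is small enough. By \eqref{rate}, some set $U$ of at least $N^r2^{-T_{j+1}/8}\geq N^{3r/4}$ words has a common record.

Some word $v$ therefore has at least $N^{3/4}$ one-letter extensions $vz$ that are prefixes of words in $U$. For each such $z$, choose a word $u_z\in U$ beginning with $vz$. Order these letters by the positions of the vertices $u_z^*$ in the layout. If two of the corresponding segments with index $p$ pass through distinct roots of $j$-networks in the same layer, then by monotonicity their last vertices are in the same order as these roots. So this ordering of the letters is compatible with the branch at $(p,v)$. For the same reason it is compatible with the branch at $(p',v)$. This contradicts Lemma~\ref{choice}(a).
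\end{proof}

\end{document}
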